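\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem*{theoremA}{\bf Theorem A}
\theoremstyle{definition}
\newtheorem{claim}{}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathsf L}
\newcommand{\vv}{\mathsf v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PG}{PG}
\numberwithin{equation}{section}

\begin{document}

\title[Length sets over elementary $3$-groups]{Length sets of transfer Krull monoids over \\ elementary $3$-groups and their subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20M13, 13A05, 11B30, 51E22}
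\keywords{Transfer Krull monoids, length sets, zero-sum sequences, caps}

\begin{abstract}
Geroldinger, Hackl, and Zhong determined the system of length sets of a Krull monoid with class group $C_3^3$ when every class contains a prime divisor. We replace this hypothesis by a necessary and sufficient condition. Eleven suitable classes are enough, so are any twenty nonzero classes, and both numbers are optimal. We then extend two of their families of length sets to $C_3^r$. For every $r \ge 2$ we find all length sets which are intervals. For every large $r$ we find, up to finitely many exceptions, all length sets of the form $[m,M-2] \cup \{M\}$. The answer involves the maximal size of a cap in $\PG(r-1,3)$.
\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $H$ be a Krull monoid with finite class group $G$, and let $G_0 \subset G$ be the set of classes which contain prime divisors. The {\it length set} $\LL(a)$ of a non-unit $a \in H$ consists of all $k \in \N$ for which $a$ is a product of $k$ atoms, and units have the length set $\{0\}$. The {\it system of length sets} $\mathcal L(H) = \{\LL(a) \colon a \in H\}$ is determined by $G_0$ and is denoted by $\mathcal L(G_0)$. Every transfer Krull monoid over $G_0$ has this system (see Subsection \ref{2.1}). Rings of integers satisfy $G_0=G$, but every generating subset of $G$ arises from some Dedekind domain (\cite[Theorem 3.7.8]{GH}).

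Explicit descriptions of $\mathcal L(G)$ are rare. They are available for the groups with Davenport constant at most five (see \cite{GSZ}). Recently Geroldinger, Hackl, and Zhong settled the group $C_3^3$ by a computer-assisted proof. In terms of the minimum $m$ and the maximum $M$ of a length set, their result reads as follows.

\begin{theoremA}[{\cite[Theorem 1.1]{GHZ}}]
We have $\mathcal L(C_3^3) = \mathcal L_1 \sqcup \ldots \sqcup \mathcal L_5$, where
\begin{align*}
\mathcal L_1 &= \big\{ \{m\} \colon m \in \N_0 \big\}, \\
\mathcal L_2 &= \big\{ [m,M] \colon 2 \le m<M, \ 2M \le 7m \big\}, \\
\mathcal L_3 &= \big\{ m+2\cdot[0,\nu] \colon m, \nu \in \N, \ 3\nu \le 2m \big\}, \\
\mathcal L_4 &= \big\{ [m,M-2]\cup\{M\} \colon 2 \le m \le M-3, \ 3M \le 7m+7, \ 3M \ne 7m+6 \big\} \\
 & \qquad \cup \big\{ [4,10]\cup\{12\}, \ [6,14]\cup\{16\} \big\}, \\
\mathcal L_5 &= \big\{ \{m\}\cup[m+2,M] \colon 2 \le m \le M-3, \ 3M \le 7m+1 \big\}.
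\end{align*}
\end{theoremA}

Theorem A requires that $G_0=G$ and that the rank be three. This paper deals with both restrictions. Let $(e_1,e_2,e_3)$ be a basis of $C_3^3$, let $e_0=e_1+e_2+e_3$, and set
\begin{align*}
G_2 &= \pm\{e_1,\, e_1+e_2,\, e_2,\, e_2+e_3,\, e_3\}, & G_3 &= \{e_0,e_1,e_2,e_3\}, \\
G_4 &= G_3 \cup (-G_3), & G_5 &= G_3 \cup \{-e_0,\, -e_1-e_2,\, -e_2-e_3\}.
\end{align*}
A {\it copy} of a set is its image under an automorphism. The set $G_2$ lies in the union of $\la e_1,e_2\ra$ and $\la e_2,e_3\ra$, which we call its two {\it planes}. Our first main result gives the exact hypothesis under which the conclusion of Theorem A holds.

\begin{theorem} \label{1.1}
Let $H$ be a transfer Krull monoid over an arbitrary nonempty subset $G_0 \subset C_3^3$.
\begin{enumerate}
\item For $i \in [3,5]$, we have $\mathcal L_i \subset \mathcal L(H)$ if and only if $G_0$ contains a copy of $G_i$.
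\item We have $\mathcal L_2 \subset \mathcal L(H)$ if and only if $G_0$ contains a copy of $G_2$ and, in addition, an element outside both of its planes or all nonzero elements of one of its planes.
\item The following conditions are equivalent.
\begin{enumerate}
\item $\mathcal L(H) = \mathcal L_1 \sqcup \ldots \sqcup \mathcal L_5$.
\item $[2,7] \in \mathcal L(H)$ and $\{2,4,5\} \in \mathcal L(H)$.
\item $G_0$ contains a copy of $G_2$ and a copy of $G_5$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary} \label{1.2}
Let $H$ and $G_0$ be as in Theorem \ref{1.1}.
\begin{enumerate}
\item If $\mathcal L(H) = \mathcal L(C_3^3)$, then $|G_0| \ge 11$. A set $G_0$ with eleven elements has this property if and only if it is a copy of $G_2 \cup \{e_0\}$.
\item If $G_0$ has at least $20$ nonzero elements, then $\mathcal L(H) = \mathcal L(C_3^3)$. This fails with $19$ in place of $20$.
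\end{enumerate}
\end{corollary}

Our second main result concerns higher ranks. Let $\beta_r$ be twice the maximal size of a cap in the projective space $\PG(r-1,3)$. For example, $\beta_3=8$.

\begin{theorem} \label{1.3}
Let $H$ be a transfer Krull monoid over $C_3^r$ with $r \ge 2$.
\begin{enumerate}
\item An interval $[m,M]$ with $2 \le m \le M$ lies in $\mathcal L(H)$ if and only if $2M \le (2r+1)m$.
\item If a set $[m,M-2] \cup \{M\}$ with $2 \le m \le M-3$ lies in $\mathcal L(H)$, then
\begin{equation} \label{capbound}
3M \le (2r+1)m + \beta_r \,.
\end{equation}
Conversely, if $r$ is sufficiently large, then all but finitely many of the sets of this form which satisfy \eqref{capbound} lie in $\mathcal L(H)$.
\item If $r \ge 4$, then for every $n \in \N$ there is $L \in \mathcal L(H)$ with $\min L+1 \notin L$ and $3 \max L = (2r+1)\min L + 3n$.
\end{enumerate}
\end{theorem}

Parts 1 and 2 extend the families $\mathcal L_2$ and $\mathcal L_4$. Part 3 shows that the inequality defining $\mathcal L_5$ has no analogue with slope $(2r+1)/3$ in any rank beyond three.

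Part 1 was known for $r \le 3$. The possible maxima of length sets containing a given integer are studied in \cite{GGY,FZ}, and length sets of maximal elasticity in \cite{GZ,Ya}. The bound \eqref{capbound} follows from the argument given for $r=3$ in \cite[Proposition 5.7]{GHZ}. The main point of Part 2 is the converse. In rank three only one length set attains the bound, whereas in large rank it is the only obstruction for long sets. In particular, for large $r \not\equiv 1 \pmod 3$, the number $\beta_r$ can be read off from $\mathcal L(C_3^r)$. Thus a complete list of these systems would include a solution of the ternary cap problem in the corresponding dimensions (see \cite{BE} for this problem).

We do not obtain a complete list for any $r \ge 4$. In particular, the analogues of $\mathcal L_3$ and $\mathcal L_5$ remain open. Nor do we list $\mathcal L(G_0)$ for the sets $G_0 \subset C_3^3$ which violate Theorem \ref{1.1}.3.

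The results that we take from \cite{GHZ} are Theorem A and Proposition \ref{quoted}, and no further machine computation is used. Section \ref{4} realizes the families of Theorem A over small subsets, and Section \ref{5} constructs long atoms over maximal caps. The main results are proved in Sections \ref{6} and \ref{7}.

\section{Background on Transfer Krull Monoids, Zero-Sum Sequences, and Caps} \label{2}

Throughout, $G=C_3^r$ is viewed as a vector space over $\F_3$. We set $G^\bullet = G \setminus \{0\}$ and $d=2r+1$. Intervals are discrete, and our notation follows \cite{GH,GHZ}.

\subsection{Monoids of Zero-Sum Sequences.} \label{2.1}
A {\it sequence} $S$ over $G_0 \subset G$ is an element of the free abelian monoid with basis $G_0$. It has length $|S|$, sum $\sigma(S)$, support $\supp(S)$, and multiplicities $\vv_g(S)$. The sequences with sum zero form the monoid $\mathcal B(G_0)$, whose atoms are the minimal zero-sum sequences. A monoid $H$ is {\it transfer Krull over $G_0$} if it has a transfer homomorphism to $\mathcal B(G_0)$, and then $\mathcal L(H) = \mathcal L(\mathcal B(G_0)) = \mathcal L(G_0)$. This applies to Krull monoids, with $G_0$ as in the Introduction (\cite[Theorem 3.4.10]{GH}). Hence we work in $\mathcal B(G_0)$ from now on.

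The maximal length of an atom over $G$ is $d$. Consecutive elements of a length set differ by at most $d-2$ (\cite[Theorems 5.5.9, 1.6.3, and 3.4.10]{GH}).

For $g \in G^\bullet$, we call $\{g,-g\}$ a {\it point}, $\pi(g) = (-g)g$ a {\it pair}, and $g^3$ a {\it cube}. Let $p(B)$ be the largest number of pairs whose product divides $B$. For $B, B' \in \mathcal B(G^\bullet)$ we have $\LL(B)+\LL(B') \subset \LL(BB')$, $\LL(0^yB) = y+\LL(B)$, and
\begin{equation} \label{bounds}
|B| \le d \min \LL(B), \qquad 2 \max \LL(B) \le |B|, \qquad 3 \max \LL(B) \le |B|+p(B) .
\end{equation}
If $g$ and $-g$ lie in two different atoms of a factorization, then the product of these atoms is $\pi(g)$ times a nontrivial zero-sum sequence. Therefore
\begin{equation} \label{maxpair}
\max \LL(\pi(g)B) = 1+\max \LL(B) .
\end{equation}

\subsection{Caps.}
A {\it symmetric cap} is a set $C=-C \subset G^\bullet$ in which no three distinct elements have sum zero. Equivalently, elements of $C$ taken from three distinct points are linearly independent. Thus $\beta_r$ is the maximal size of a symmetric cap in $C_3^r$.

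\begin{lemma} \label{caps}
We have $\beta_r \ge 2^r$. If $C \subset G$ is a symmetric cap with $|C|=\beta_r$ and $t \in [1,r-1]$, then every coset of a subgroup of index $3^t$ contains at most $2^{-t}|C|$ elements of $C$.
\end{lemma}

\begin{proof}
We use the classical doubling construction. If $C_+ \sqcup (-C_+)$ is a symmetric cap in $C_3^{r-1}$, then $\pm(C_+ \times \{0,1\})$ is a symmetric cap in $C_3^r$. Indeed, the three terms of a zero-sum have equal projections to $C_3^{r-1}$, which excludes the last coordinates $0,1,-1$. Hence $\beta_r \ge 2\beta_{r-1}$, and $\beta_1=2$.

A subgroup $N$ of index $3^t$ therefore contains at most $\beta_{r-t} \le 2^{-t}\beta_r$ elements of $C$. If $g \notin N$, then $g+N$ and $-g+N$ are disjoint, contain equally many elements of $C$, and lie in a subgroup of index $3^{t-1}$.
\end{proof}

\subsection{Known Results in Rank Three.}
Let $r=3$, and set $U = e_1^2e_2^2e_3^2e_0$ and
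\begin{gather*}
D_5 = \pi(e_0)\pi(e_1)^2\pi(e_2)\pi(e_3), \quad D_6 = D_5\pi(e_2), \quad D_7 = D_6\pi(e_3), \\
D_8 = D_7\pi(e_0), \quad D_{10} = D_8e_1^3e_2^3, \quad D_{11} = D_{10}e_3^3 .
\end{gather*}
Up to a permutation of the basis, the following facts are Theorem 3.4.1, Lemma 4.7, Lemma 4.5, and Proposition 5.11 of \cite{GHZ}.

\begin{proposition} \label{quoted}~
\begin{enumerate}
\item Up to automorphisms, the atoms of length seven are $U$,
\[
e_1^2e_2^2e_3(e_1+e_3)(e_2+e_3), \quad \text{and} \quad e_1^2e_2e_3(e_1+e_2)(e_3-e_1)e_0 .
\]
\item Up to automorphisms, exactly one zero-sum sequence has the length set $\{2,4,5\}$.
\item $\LL(D_5)=\{2,3,5\}$ and $\LL(D_8)=[3,6]\cup\{8\}$. The sets $[4,10]\cup\{12\}$ and $[6,14]\cup\{16\}$ lie in $\mathcal L(G_4)$.
\item For $k \in \N_0$ and $(i,m) \in \{(6,2),(7,2),(10,4),(11,4)\}$, we have
\[
\LL(D_iU^{3k}) = [3k+m,\, 7k+i-2] \cup \{7k+i\} .
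\]
\end{enumerate}
\end{proposition}

\section{Basic Properties of Atoms and Length Sets} \label{3}

In this section $(e_1, \ldots, e_r)$ is a basis of $G$ and $r \ge 2$.

\begin{lemma} \label{atoms}~
\begin{enumerate}
\item Replacing $g^2$ by $-g$ turns atoms into atoms and zero-sum free sequences into zero-sum free sequences.
\item Let $N \subset G$ be a subgroup, let $X$ be zero-sum free over $N$, and let $Z$ be a sequence whose image in $G/N$ is an atom. If $\sigma(XZ)=0$, then $XZ$ is an atom.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because $2g=-g$. In Part 2, if $XZ$ is split into two zero-sum sequences, then one of them contains all terms of $Z$. The other one divides $X$ and is trivial.
\end{proof}

In particular, independent elements $g,h,k$ give rise to the atoms
\[
U(g,h,k) = g^2h^2k^2(g+h+k) \quad \text{and} \quad T(g,h,k) = g^2h^2k(g+k)(h+k) .
\]
For $i \in [2,r]$, we set $Q_i = \prod_{j=2}^{i}(e_{j-1}+e_j)\prod_{j=2}^{i-1}e_j$ and
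\[
W_3 = e_1^3, \qquad W_{2i} = e_1^2Q_i(-e_i), \qquad W_{2i+1} = e_1^2Q_ie_i^2, \qquad P_\ell = (-W_\ell)W_\ell .
\]

\begin{lemma} \label{chain}
For every $\ell \in [3,d]$, we have $\LL(P_\ell) = [2,\ell]$.
\end{lemma}

\begin{proof}
For each $j \in [1,i]$, exactly three terms of $W_{2i+1}$ involve $e_j$, each with coefficient $1$. A zero-sum subsequence contains all three or none of them. Since $e_{j-1}+e_j$ belongs to two consecutive triples, $W_{2i+1}$ is an atom.

By Lemma \ref{atoms}.1, $W_{2j}$ and $(-e_1)Q_j(-e_j)$ are atoms of lengths $2j$ and $2j-1$. If $4 \le 2j \le \ell$ and $W$ is one of them, then $P_\ell$ is the product of $W$, $-W$, and $\ell-|W|$ pairs. This gives the lengths in $[3,\ell-1]$. The lengths $2$ and $\ell$ are obvious, and \eqref{bounds} excludes all others.
\end{proof}

The next two lemmas extend \cite[Proposition 5.7 and Lemma 5.8]{GHZ} to arbitrary caps and ranks.

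\begin{lemma} \label{upper}
If $L \in \mathcal L(G)$ and $\max L-1 \notin L$, then $3\max L \le d \min L + \beta_r$.
\end{lemma}

\begin{proof}
We may assume that $L=\LL(B)$ with $0 \nmid B$. Take a factorization of length $\max L$. It contains no three pairs $\pi(g_1), \pi(g_2), \pi(g_3)$ with $g_1+g_2+g_3=0$ (equal pairs being allowed), because their product is also a product of two atoms. Hence each pair occurs at most twice, and the terms of the pairs form a symmetric cap. So there are at most $\beta_r$ pairs, and $3\max L - \beta_r \le |B| \le d\min L$.
\end{proof}

\begin{lemma} \label{endgap}
Let $C$ be a symmetric cap, and let $Y \subset C$ be a subset in which no two and no four distinct elements have sum zero. Let $B$ be a product of $b$ pairs over $C$, none of them occurring more than twice, and of $n$ cubes over $Y$. Then $\max \LL(B) = b+n$ and $b+n-1 \notin \LL(B)$.
\end{lemma}

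\begin{proof}
Give the weight $1/3$ to the elements of $Y$, the weight $2/3$ to those of $-Y$, and the weight $1/2$ to the other elements of $C$. Then $B$ has weight $b+n$, and all pairs and cubes dividing $B$ have weight $1$. Call any other atom dividing $B$ exceptional. Its support is linearly dependent and contains no opposite elements, so it meets at least four points. By the assumption on $Y$, its weight exceeds $4/3$ and hence is at least $3/2$. Thus $\max \LL(B) = b+n$.

A factorization of length $b+n-1$ would contain one or two exceptional atoms. Their product $E$ would have weight at most $3$ and satisfy $\vv_g(E) \equiv \vv_{-g}(E) \pmod 3$ for all $g$. So $E$ would contain a pair or a cube on each point that it meets. Its weight would then be at least $4$, a contradiction.
\end{proof}

\section{Length Sets over Small Subsets of $C_3 \oplus C_3 \oplus C_3$} \label{4}

\centerline{\it Throughout this section, let $r=3$.}
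\smallskip

We call $M-m$ the {\it width} of a set with minimum $m$ and maximum $M$. Since $0$ need not lie in $G_0$, we shift length sets by means of $e_1^3$. For $B \in \mathcal B(G^\bullet)$, let
\[
w(B) = \big( |B| + 4\vv_{e_1}(B) + 4\vv_{-e_1}(B) \big)/15 .
\]
We say that $B$ is {\it tight} if $\min \LL(B) < w(B)+1$.

\begin{lemma} \label{tight}
If $B$ is tight and $j,k,y \in \N_0$, then
\[
\min \LL(BU^jP_7^ke_1^{3y}) = \min \LL(B)+j+2k+y .
\]
\end{lemma}

\begin{proof}
An atom other than $(\pm e_1)^3$ has at most two terms in $\{e_1,-e_1\}$. Hence $w(A) \le 1$ for all atoms $A$, and $w$ is a lower bound for factorization lengths. It remains to note that $w(U)=w(e_1^3)=1$ and $w(P_7)=2$.
\end{proof}

\begin{proposition} \label{L34}
We have $\mathcal L_3 \subset \mathcal L(G_3)$ and $\mathcal L_4 \subset \mathcal L(G_4)$.
\end{proposition}

\begin{proof}
The atoms over $G_3$ are the cubes, $U$, and $e_0^2e_1e_2e_3$, and all have odd length. Since $\{2,4\} \subset \LL(U^2)$ and $\{3,5,7\} \subset \LL(U^3)$, Lemma \ref{tight} and \eqref{bounds} give
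\begin{equation} \label{frame}
\LL(U^je_1^{3y}) = j+y+2\cdot[0,\lfloor 2j/3 \rfloor] .
\end{equation}
The choice $j = \lceil 3\nu/2 \rceil$ and $y=m-j$ yields all sets in $\mathcal L_3$.

The sequences $D_5, D_6, D_7$ have $w>1$, and $D_{10}, D_{11}$ have $w>3$. So they are tight by Proposition \ref{quoted}. Let $B=D_5$ or $B = D_iU^{3k}$ with $i \in \{6,7,10,11\}$. Lemma \ref{tight}, and Lemma \ref{endgap} with $C=G_4$ and $Y=G_3$, show that $\LL(Be_1^{3y}) = y+\LL(B)$.

We obtain the width $3$ for all $m \ge 2$, the widths $4k+4$ and $4k+5$ for all $m \ge 3k+2$, and the widths $4k+6$ and $4k+7$ for all $m \ge 3k+4$. These are all sets in $\mathcal L_4$ apart from the two sporadic ones, which are covered by Proposition \ref{quoted}.3.
\end{proof}

We set $f_1=-e_1-e_2$, $f_3=-e_2-e_3$, and consider the atoms
\[
V = (-e_0)f_1f_3e_1^2e_3^2 \quad \text{and} \quad V' = f_1f_3^2e_1e_3^2 .
\]
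The sequences $U^jV$ appear in \cite[Lemma 5.6]{GHZ}. The proof given there leaves out the atom $f_1f_3e_0e_2$. This does not affect the result, as the next proof shows.

\begin{proposition} \label{L5}
We have $\LL(UV) = \{2,4,5\}$ and $\mathcal L_5 \subset \mathcal L(G_5)$.
\end{proposition}

\begin{proof}
Call $-e_0, f_1, f_3$ special. An atom over $G_5$ which is not a cube is determined by its special terms and by the multiplicity $0$, $1$, or $2$ of $e_0$. We check these three candidates for each nontrivial divisor of $(-e_0)f_1f_3$ or of $f_1f_3^2$. Besides $V$ and $V'$, the resulting atoms are
\begin{gather*}
(-e_0)e_0, \quad (-e_0)e_1e_2e_3, \quad f_1e_1e_2, \quad f_1e_0e_3^2, \quad f_3e_2e_3, \quad f_3e_0e_1^2, \\
f_1f_3e_0e_2, \quad f_3^2e_0^2e_1 .
\end{gather*}
Let $\lambda = \vv_{e_1}+\vv_{e_3}-\vv_{e_0}-\vv_{-e_0}$. If $A$ is a displayed atom or an atom over $G_3$, and if $A$ has $t$ special terms, then $\lambda(A) \le 3-2t$.

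Let $j \in \N$, $y \in \N_0$, $V^* \in \{V,V'\}$, and $B=U^jV^*e_1^{3y}$. Then $\lambda(B) = 3m$ with $m=j+y+1$. A factorization of $B$ of length $\ell$ which does not contain $V^*$ satisfies $3m \le 3\ell-6$. By \eqref{frame}, those containing $V^*$ have lengths in $m+2\N_0$. Hence $\min \LL(B)=m$ and $m+1 \notin \LL(B)$.

Next, we have
\begin{align*}
UV &= \big((-e_0)e_1e_2e_3\big)(f_1f_3e_0e_2)\,e_1^3e_3^3 = \pi(e_0)(f_1e_1e_2)(f_3e_2e_3)\,e_1^3e_3^3, \\
U^2V &= \pi(e_0)(f_1f_3e_0e_2)\,e_1^6e_2^3e_3^6, \\
UV' &= (f_1f_3e_0e_2)(f_3e_2e_3)\,e_1^3e_3^3, \\
U^2V' &= (f_1e_1e_2)(f_3^2e_0^2e_1)\,e_1^3e_2^3e_3^6 .
\end{align*}
Thus $4,5 \in \LL(UV)$, $7 \in \LL(U^2V)$, $9 \in \LL(U^2 \cdot UV)$, $4 \in \LL(UV')$, and $6 \in \LL(U^2V')$. We multiply by powers of $U^3$, which is a product of seven cubes, and compare with \eqref{bounds}. This gives the following values, where $k \in \N_0$ in general and $k \ge 1$ in the first column.
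\[
\begin{array}{c|cccc}
U^jV^* & U^{3k+1}V' & U^{3k+1}V & U^{3k+2}V & U^{3k+3}V \\ \hline
\min \LL(B)-y & 3k+2 & 3k+2 & 3k+3 & 3k+4 \\
\max \LL(B)-y & 7k+4 & 7k+5 & 7k+7 & 7k+9
\end{array}
\]
In each case $UV$ or $U^2V'$ divides $B$, so $\LL(B)$ contains integers of both parities. By Theorem A, $\LL(B) = \{m\} \cup [m+2,\max \LL(B)]$. The table contains every width $u \ge 3$, and for $y=0$ the minimum is the least $m$ with $3(m+u) \le 7m+1$.
\end{proof}

For the intervals, we set $c=e_2$, $a_1=-e_1$, $a_2=e_1+e_2$, $b_1=-e_3$, and $b_2=e_2+e_3$. Then
\[
a_1+a_2=b_1+b_2=c \quad \text{and} \quad G_2 = \pm\{c,a_1,a_2,b_1,b_2\} ,
\]
and the planes of $G_2$ are $N=\la a_1,a_2\ra$ and $N'=\la b_1,b_2\ra$. The map $-\mathrm{id}$ and the exchanges $a_1 \leftrightarrow a_2$, $b_1 \leftrightarrow b_2$, and $(a_1,a_2) \leftrightarrow (b_1,b_2)$ define automorphisms which preserve $G_2$. With indices modulo $3$, let
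\begin{equation} \label{triple}
x_j = a_1+jc \quad \text{and} \quad X_j = x_j^2(-x_{j-1})^2 .
\end{equation}
The sequences $X_0,X_1,X_2$ are zero-sum free, each has sum $-c$, and their product is $\pi(x_0)^2\pi(x_1)^2\pi(x_2)^2$.

\begin{proposition} \label{L2}
If $G_2 \subset G_0 \subset G$, then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal L_2 \subset \mathcal L(G_0)$.
\item[(b)] $[3,10] \in \mathcal L(G_0)$.
\item[(c)] $G_0 \not\subset N \cup N'$, or $G_0 \cup \{0\}$ contains $N$ or $N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b).

(c) $\Rightarrow$ (a). The complement of $N \cup N'$ consists of the four cosets $a_i+b_j+\la c\ra$, and $a_1+b_1+\la c\ra = \{a_1+b_1,\, b_1-a_2,\, -a_2-b_2\}$. By symmetry we may assume that $G_0$ contains $s=b_1-a_1$, or $t=a_1+b_1$, or $N \setminus \{0\}$. According to these cases, let $E_{10}$ be the product of three atoms
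\begin{gather}
T(a_1,-b_2,a_2) \cdot T(-a_2,b_1,-a_1) \cdot T(-b_1,b_2,s), \label{diag} \\
U(a_1,-b_2,c) \cdot U(-a_1,b_2,-a_2) \cdot U(-c,t,a_2), \quad \text{or} \notag \\
\big(X_0b_1(-b_2)^2\big) \cdot \big(X_1(-b_1)^2b_2\big) \cdot \big(X_2b_1b_2\big) . \notag
\end{gather}
Let $D = \big(\pi(a_1)\pi(a_2)\pi(b_1)\pi(b_2)\big)^2$. The first product equals $D\pi(c)s^3$, and each of its atoms contains $s$ once. The second one consists of nine pairs and $t^3$, and the third one of ten pairs. Moreover,
\[
E_9 = Dc^3 = T(-a_2,-b_1,c) \cdot \big(a_1a_2b_1(-b_2)^2c\big) \cdot \big((-a_1)^2a_2b_1b_2c\big)
\]
is a product of three atoms by Lemma \ref{atoms}. By \eqref{bounds}, $\LL(E_i)$ has minimum $3$ and maximum $i$. So $\LL(E_i) = [3,i]$ by Theorem A.

Let $E$ be one of $P_3, \ldots, P_7, E_9, E_{10} \in \mathcal B(G_0)$. Then $\vv_{e_1}(E) = \vv_{-e_1}(E) \ge 2$, the sequence $E$ is tight, and $3\max \LL(E) = |E|+p(E)$. Since $p(EP_7^ke_1^{3y}) = p(E)+7k$, Lemmas \ref{chain} and \ref{tight} together with \eqref{bounds} give
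\[
\LL(EP_7^ke_1^{3y}) = y+[2k,7k]+\LL(E) .
\]
We obtain the widths $1$ and $2$ for all $m \ge 2$, the widths in $[5k+3,5k+5]$ for all $m \ge 2k+2$, and the widths $5k+6$ and $5k+7$ for all $m \ge 2k+3$. These are all sets in $\mathcal L_2$.

(b) $\Rightarrow$ (c). Assume to the contrary that (c) fails and that $B=A_1A_2A_3$ is a product of three atoms over $G_0$ with $10 \in \LL(B)$. Then $0 \nmid B$, and $B$ consists of ten pairs, or of nine pairs and an atom of length three. Such an atom lies in one of the planes, say in $N$. Each plane has just one point outside $G_2$, so all pairs over $G_0$ are pairs over $G_2$.

Since $|A_j| \ge 6$, the atom $A_j$ is not a sequence over $N$. Hence $A_j=S_jZ_j$, where $S_j$ is zero-sum free over $N$, so that $|S_j| \le 4$, and $Z_j$ is nontrivial over $\pm\{b_1,b_2\}$. The numbers $n_{ij} = \vv_{b_i}(A_j)-\vv_{-b_i}(A_j) \in [-2,2]$ satisfy
\[
n_{1j} \equiv n_{2j} \not\equiv 0 \pmod 3 \quad \text{and} \quad n_{i1}+n_{i2}+n_{i3}=0 .
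\]
Thus $(n_{i1},n_{i2},n_{i3})$ is a permutation of $\pm(1,1,-2)$, whence $|Z_1Z_2Z_3|=8$. It follows that $|B|=20$, that $|S_j|=4$ for all $j$, and that $S_1S_2S_3$ is a product of pairs.

The sums $\sigma(S_j) = -n_{1j}c$ coincide, and we may assume that they equal $-c$. Then $-c$ divides no $S_j$, and hence neither does $c$. So $S_j$ is a zero-sum free sequence of length four over $\pm\{a_1,a_2\}$ with sum $-c$. This forces $S_j=a_1^2a_2^2$ for all $j$, and $S_1S_2S_3$ is not a product of pairs.
\end{proof}

\section{Atoms of Maximal Length over Large Caps} \label{5}

\centerline{\it Throughout this section, $r$ is sufficiently large.}
\smallskip

All terms $o(1)$ refer to $r \to \infty$ and are uniform in the other data. If $Z$ is the product of the elements of a basis, then $\sigma(Z)Z^2$ is an atom of length $d$. We call it a {\it basic atom}. Our aim is to pack a maximal cap, together with suitable cubes, into basic atoms.

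Let $\omega$ be a primitive third root of unity, and let $\xi, \eta$ run through the dual space of $G$. For a nonempty set $X \subset G$, let
\[
f_X(\xi) = \frac{1}{|X|}\sum_{x \in X}\omega^{\xi(x)} \quad \text{and} \quad \Lambda_X = \{\xi \colon |f_X(\xi)|>r^{-2}\} .
\]
Parseval's identity gives $\sum_\xi |f_X(\xi)|^2 = 3^r/|X|$, whence $|\Lambda_X| \le r^43^r/|X|$. We also use that
\begin{equation} \label{three}
|p_0+p_1\omega+p_2\omega^2| \le \max\{p_0,p_1,p_2\} \quad \text{for } p_0,p_1,p_2 \ge 0 .
\end{equation}
We say that $X$ is {\it spread} if $|X| \ge 1.99^r$ and if every coset of a subgroup of index $3$, resp.\ $9$, contains at most $0.55|X|$, resp.\ $|X|/3$, elements of $X$. In this case $3^r/|X| \le 1.51^r$, and $|f_X(\xi)| \le 0.55$ for $\xi \ne 0$ by \eqref{three}. Since $1.51 \cdot 0.55^{0.8}<1$, it follows that
\begin{equation} \label{mixing}
\sum_{\xi \ne 0}|f_X(\xi)|^k = o(1) \quad \text{for } k \ge 0.8r .
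\end{equation}

\begin{lemma} \label{count}
Let $X$ be spread, let $g \in G^\bullet$, and let $x_1, \ldots, x_r$ be chosen independently and uniformly from $X$. Then they form a basis with sum $g$ with probability at least $(1/2-o(1))3^{-r}$.
\end{lemma}

\begin{proof}
Let $f=f_X$ and $\Lambda=\Lambda_X$. Let $I$ be the indicator of the event $x_1+\ldots+x_r=g$. By Fourier inversion and \eqref{mixing}, $\E[I] = (1+o(1))3^{-r}$. Let $K$ be the number of $(\alpha_i) \in \F_3^r$ with $\sum_i \alpha_ix_i=0$. Then $K=1$ for a basis and $K \ge 3$ otherwise. So the probability in question is at least $\E[I(3-K)]/2$, and it suffices to show that $\E[IK] \le (2+o(1))3^{-r}$.

By orthogonality of characters,
\[
9^r\,\E[IK] = \sum_{\xi,\eta}\omega^{-\eta(g)}h(\xi,\eta)^r ,
\]
where
\[
h(\xi,\eta) = f(\eta)+f(\eta+\xi)+f(\eta-\xi) = \frac{3}{|X|}\sum_{x \in X \cap \ker \xi}\omega^{\eta(x)} .
\]
We split the sum into three parts.

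The terms with $\xi=0$ contribute $9^r\E[I] = (1+o(1))3^r$.

Suppose that $\xi \ne 0$ and $\eta \in \la\xi\ra$. Then $h(\xi,\eta) = 1+2\operatorname{Re}f(\xi) \in [0,1.65]$. The sum of $\omega^{-\eta(g)}$ over $\eta \in \la\xi\ra$ is $3$ if $\xi(g)=0$, and $0$ otherwise. These terms contribute at most
\[
3 \cdot 3^{r-1}(1+2r^{-2})^r + 3|\Lambda| \cdot 1.65^r = (1+o(1))3^r .
\]

Suppose that $\xi$ and $\eta$ are independent. Then $|h(\xi,\eta)| \le 1$ by \eqref{three}. The forms $\eta, \eta+\xi, \eta-\xi$ are nonzero, and any two of them determine $(\xi,\eta)$. We distinguish whether at least two, exactly one, or none of them lie in $\Lambda$. This bounds the contribution by
\[
3|\Lambda|^2 + 3^{r+1}|\Lambda|(0.55+2r^{-2})^r + 9^r(3r^{-2})^r ,
\]
which is $o(3^r)$ because $1.51^2<3$ and $1.51 \cdot 0.55<1$.
\end{proof}

From now on, $C \subset G$ is a symmetric cap with $|C|=\beta_r$.

\begin{lemma} \label{subset}
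There is a subset $Y \subset C$ in which no two and no four elements have sum zero, and such that every $Y' \subset Y$ with $|Y'| \ge 0.99|Y|$ is spread.
\end{lemma}

\begin{proof}
We start with a standard random construction of a set with small Fourier coefficients. Choose $j^2$ elements of $\F_3^j$ independently and uniformly. A given sum of two or four of them, with repetitions allowed, vanishes with probability $3^{-j}$. By a union bound and Hoeffding's inequality, the following holds with probability tending to $1$ as $j \to \infty$. The elements are distinct, no such sum vanishes, and the set $Y_0$ formed by them satisfies $|f_{Y_0}(\zeta)| \le 0.01$ for all nonzero linear forms $\zeta$ on $\F_3^j$. We fix such $j$ and $Y_0$, independently of $r$, and set $\delta=|Y_0|/3^j$.

Lemma \ref{caps} gives $|\Lambda_C|^2 \le r^8(9/4)^r = o(3^r)$. Hence a random linear map $\varphi \colon G \to \F_3^j$ satisfies $\zeta \circ \varphi \notin \Lambda_C-\Lambda_C$ for all $\zeta \ne 0$ with positive probability. We fix such a map and set $Y = C \cap \varphi^{-1}(Y_0)$. Then no two and no four elements of $Y$ have sum zero.

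Expanding the indicator function of $Y_0$, we get
\[
\frac{|Y|}{\delta|C|}\,f_Y(\xi) = f_C(\xi) + \sum_{\zeta \ne 0}\overline{f_{Y_0}(\zeta)}\,f_C(\xi+\zeta\circ\varphi) .
\]
At most one of the forms $\xi+\zeta\circ\varphi$ on the right lies in $\Lambda_C$, and none does if $\xi=0$. Hence $|Y| = (1+o(1))\delta|C|$ and $|f_Y(\xi)-f_C(\xi)| \le 0.02$ for all $\xi$.

The proportion of $Y$ lying in a coset $g+N$ is the average of $\omega^{-\xi(g)}f_Y(\xi)$ over all $\xi$ vanishing on $N$. By Lemma \ref{caps}, it is at most $0.52$ if $N$ has index $3$, and at most $0.27$ if $N$ has index $9$. Since $|C| \ge 2^r$, the assertion follows.
\end{proof}

We fix such a set $Y$. The proof of the next lemma adapts the linearity test and the self-correction argument of Blum, Luby, and Rubinfeld \cite{BLR}, with the Fourier approach of \cite{BCHKS}.

\begin{lemma} \label{residue}
Let $R \in \mathcal B(Y)$, and let $n$ be an integer with $|R|+dn \equiv 0 \pmod 3$. Then there are basic atoms $A_1, \ldots, A_\ell$ over $Y$, with $\ell \le 3^{r+1}$ and $\ell \equiv n \pmod 3$, such that $RA_1 \cdot \ldots \cdot A_\ell$ is a product of cubes.
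\end{lemma}

\begin{proof}
Consider the vectors $\big((\vv_y(A))_{y \in Y},1\big) \in \F_3^Y \times \F_3$, where $A$ runs through the basic atoms over $Y$. It suffices to show that $\big((-\vv_y(R))_{y \in Y},n\big)$ lies in their span, for then it is a sum of at most $2(|Y|+1)$ of them.

We argue by duality. Let $\psi \colon Y \to \F_3$ be extended additively to sequences, and let $\gamma \in \F_3$ be such that $\psi(A)=\gamma$ for all basic atoms $A$ over $Y$. We have to show that $\psi(R)+\gamma n=0$. The assumption says that
\begin{equation} \label{test}
\psi(x_1)+\ldots+\psi(x_r) = \psi(y)-\gamma
\end{equation}
whenever $x_1, \ldots, x_r \in Y$ form a basis with sum $y \in Y$.

Let $F(\xi) = |Y|^{-1}\sum_{x \in Y}\omega^{\xi(x)+\psi(x)}$, and fix $y \in Y$. Let $q$ be the probability that independent uniform elements $x_1, \ldots, x_r \in Y$ have sum $y$ and satisfy \eqref{test}. Lemma \ref{count}, Fourier inversion on $G \oplus \F_3$, and \eqref{mixing} give
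\[
\tfrac32-o(1) \le 3^{r+1}q \le 1+o(1)+2\sum_\xi|F(\xi)|^r .
\]
Hence $\sum_\xi|F(\xi)|^r \ge 1/5$.

Choose an even integer $k \in [0.8r,0.9r]$. The sum $\sum_\xi|F(\xi)|^k$ counts the solutions in $Y$ of $x_1+\ldots+x_{k/2} = x_{k/2+1}+\ldots+x_k$, with weights of constant modulus. By the triangle inequality and \eqref{mixing}, it is at most $\sum_\xi|f_Y(\xi)|^k \le 2$. Thus some $\xi$ satisfies $|F(\xi)|^{r/10} \ge 1/10$, whence $|F(\xi)| \ge 0.99$. By \eqref{three}, there are $\alpha \in \F_3$ and $Y' \subset Y$ with $|Y'| \ge 0.99|Y|$ such that $\psi = \alpha-\xi$ on $Y'$.

Now $Y'$ is spread, so every $y \in Y$ is the sum of a basis contained in $Y'$. By \eqref{test}, $\psi(y) = \gamma+r\alpha-\xi(y)$ for all $y \in Y$. Taking $y \in Y'$, we find that $\gamma = (1-r)\alpha = d\alpha$, and so $\psi=\alpha-\xi$ on all of $Y$. Since $\sigma(R)=0$, we obtain $\psi(R)+\gamma n = \alpha(|R|+dn) = 0$.
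\end{proof}

\begin{proposition} \label{large}
Let $m \ge 3^{r+2}$ and $M$ be integers with $b=3M-dm \in [\beta_r-d,\beta_r]$. Then $[m,M-2] \cup \{M\} \in \mathcal L(G)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.} By Lemma \ref{count}, each $g \in C$ lies in a basic atom $gZ_g^2$ with $\supp(Z_g) \subset Y$. Fix $y_0 \in Y$ and set $A_0 = y_0Z_{y_0}^2$. Let $S$ be a product of $b$ pairs over $C$, none of them occurring more than twice, such that $\pi(y)^2 \mid S$ for all $y \in \supp(Z_{y_0})$.

The product of the atoms $gZ_g^2$, taken over the $2b$ terms $g$ of $S$, has the form $SR$ with $R \in \mathcal B(Y)$ and $|R|=4rb$. We have $|R|+d(m-2b) = dm-2b \equiv 0 \pmod 3$. Let $A_1, \ldots, A_\ell$ be given by Lemma \ref{residue} for $n=m-2b$. Then $n-\ell$ is a multiple of $3$, and $n-\ell \ge 2r$. We set
\[
B = SR\,A_1 \cdot \ldots \cdot A_\ell\, A_0^{n-\ell} .
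\]
This is a product of $m$ atoms of length $d$, whence $\min \LL(B)=m$. It is also the product of $S$ and $(dm-2b)/3$ cubes over $Y$. By Lemma \ref{endgap}, $\max \LL(B)=M$ and $M-1 \notin \LL(B)$.

\emph{Step 2: the small lengths.} For $y \in \supp(Z_{y_0})$, the identity
\[
A_0 \cdot \big((-y)Z_{-y}^2\big) = \big(A_0y^{-2}(-y)\big) \cdot (yZ_{-y})^2
\]
turns two atoms into three. The factorization of length $m$ from Step 1 contains $2r$ disjoint products of this kind, two for each $y$. Hence $B=B_1B_2$ with $|B_1|=4rd$, $[4r,6r] \subset \LL(B_1)$, and $\min \LL(B_2) = m-4r$.

The terms of $B_1$ meet at most $|B_1|$ atoms of a longest factorization of $B$, so $\max \LL(B_2) \ge M-4rd$. Consecutive elements of $\LL(B_2)$ differ by at most $2r-1$. Therefore $[m,M-4rd] \subset \LL(B)$.

\emph{Step 3: the large lengths.} At least $2^{r-1}-d$ points $\{g,-g\}$ satisfy $\pi(g)^2 \mid S$. Choose one element from each of them. By the pigeonhole principle, any $2 \cdot 3^{r/2}$ of these elements include four distinct ones with $g_1+g_2=g_3+g_4$. Since $C$ is a cap, $\prod_{i=1}^4\pi(g_i)^2$ is an isomorphic image of $D_8$, whose length set is $8-\{0,2,3,4,5\}$.

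As $r$ is large, $S$ is divisible by a product of $rd$ such sequences. Hence $[M-5rd,M-2] \subset \LL(B)$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{1.1} and of Corollary \ref{1.2}} \label{6}

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $r=3$. We have $\mathcal L_1 \subset \mathcal L(G_0) \subset \mathcal L(G)$, and copies of a set have the same system. The sufficiency in Parts 1 and 2 follows from Propositions \ref{L34}, \ref{L5}, and \ref{L2}. We prove the necessity in three claims.

\begin{claim} \label{c1}
If $[2,7] \in \mathcal L(G_0)$, then $G_0$ contains a copy of $G_2$. If $[2,5] \cup \{7\} \in \mathcal L(G_0)$, then $G_0$ contains a copy of $G_4$.
\end{claim}

A sequence with lengths $2$ and $7$ has the form $(-A)A$ with an atom $A$ of length seven. We use Proposition \ref{quoted}.1. If $A=U$, then $(-A)A = D_7$ has the support $G_4$ and the length set $[2,5]\cup\{7\}$. In the other two cases, the support contains the copy
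\[
\pm\{e_1,\, e_1+e_3,\, e_3,\, e_2+e_3,\, e_2\}, \quad \text{resp.} \quad \pm\{e_2,\, e_1+e_2,\, e_1,\, e_1-e_3,\, e_3\},
\]
of $G_2$. Finally, $G_2$ contains the copy $\pm\{a_1,a_2,b_1,b_2\}$ of $G_4$.

\begin{claim} \label{c2}
If $\{2,4,5\} \in \mathcal L(G_0)$, then $G_0$ contains a copy of $G_5$.
\end{claim}

This follows from Propositions \ref{quoted}.2 and \ref{L5}, because $\supp(UV)=G_5$.

\begin{claim} \label{c3}
If $\mathcal L_3 \subset \mathcal L(G_0)$, then $G_0$ contains a copy of $G_3$.
\end{claim}

Let $k$ be large, and let $B \in \mathcal B(G_0)$ satisfy $\LL(B) = 3k+2\cdot[0,2k]$. No divisor of $B$ has two consecutive lengths. In particular, no $\pi(g)^3$ divides $B$, whence $p(B) \le 26$. By \eqref{bounds}, we get $21k \le |B|+2\vv_0(B)+26$. So all but at most $26$ atoms of a shortest factorization have length seven, and $A^2 \mid B$ for some atom $A$ of length seven.

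The second and the third atom in Proposition \ref{quoted}.1 have the form $A = g^2x(x+g)Z$ with $g=e_1$. As $g^2 \mid A$, the image of $x(x+g)Z$ in $G/\la g\ra$ is an atom. By Lemma \ref{atoms}.2,
\[
A^2 = g^3 \cdot (x^2Z) \cdot \big(g(x+g)^2Z\big)
\]
would be a product of three atoms, which is impossible. Thus $A$ is an image of $U$, and the claim follows.

\smallskip
The three claims and Proposition \ref{L2} complete Parts 1 and 2. In Part 3, (a) implies (b) trivially, and (b) implies (c) by Claims \ref{c1} and \ref{c2}.

Suppose that (c) holds. Then $G_0$ contains copies of $G_3$, $G_4$, and $G_5$. The set $G_5$ meets six points, and no subgroup of order nine contains four of them. Those containing three of them are $\la e_1,e_2\ra$, $\la e_2,e_3\ra$, $\la e_1,e_0\ra$, and $\la e_3,e_0\ra$, and any two of these share one of the six points. Hence no copy of $G_5$ lies in the two planes of a copy of $G_2$. Now Parts 1 and 2 give (a).
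\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
The set $\Phi = G_2 \cup \{\pm e_0\} = G_5 \cup (-G_5)$ consists of the twelve nonzero differences of the affinely independent elements $0$, $e_1$, $e_1+e_2$, $e_0$. Permuting these four elements yields automorphisms which act transitively on $\Phi$. We have $G_2 \subset \Phi \setminus \{-e_0\}$ and $G_5 \subset \Phi \setminus \{-e_1\}$. Hence any eleven elements of a copy of $\Phi$ satisfy Theorem \ref{1.1}.3(c).

1. Suppose that $\mathcal L(H) = \mathcal L(C_3^3)$. A copy of $G_2$ has ten elements and meets five points, while a copy of $G_5$ meets six points. Hence $|G_0| \ge 11$. If equality holds, then $G_0$ meets only the six points of a copy of $G_5$, so it lies in a copy of $\Phi$.

2. We work in the projective plane with $13$ points. Let $\mathcal Z$ be the set of points disjoint from $G_0$, and let $\mathcal Z' \supset \mathcal Z$ be the set of points not contained in $G_0$. By assumption, $|\mathcal Z|+|\mathcal Z'| \le 6$.

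Suppose that $|\mathcal Z| \le 1$, and choose seven points contained in $G_0$. Each of them lies on four lines, which carry the other six. If none of them were on two lines with at least three chosen points each, then each would be on exactly one line with four chosen points. This is impossible since $4 \nmid 7$. Hence $G_2 \subset G_0$ for a suitable basis. Each of the two points $\pm(b_1-a_1)$ and $\pm(b_2-a_1)$ completes $G_2$ to a copy of $\Phi$, and one of them meets $G_0$.

Suppose that $|\mathcal Z| \ge 2$. Then there are three points which include all of $\mathcal Z$ and all but at most one point of $\mathcal Z'$. The set $\{\pm e_i \pm e_j \colon 1 \le i<j \le 3\}$ is a copy of $\Phi$. It avoids the non-collinear points of $e_1,e_2,e_3$ and the collinear points of $e_1,e_0,e_0+e_1$. So some copy of $\Phi$ avoids the three given points, and at least eleven of its elements lie in $G_0$.

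For the last assertion, take the six points which lie on exactly one of two given lines, and add one element from each of the other seven points. This set has $19$ elements and contains no copy of $G_2$.
\end{proof}

\section{Proof of Theorem \ref{1.3}} \label{7}

\begin{proof}[Proof of Part 1]
The necessity follows from \eqref{bounds}. For the converse, we first establish a claim.

\begin{claim} \label{c4}
$[3,\nu] \in \mathcal L(C_3^r)$ for all $\nu \in [5,3r+1]$.
\end{claim}

For $r=3$ this is contained in Theorem A. By induction we may assume that $r \ne 3$ and $\nu \in [3r-1,3r+1]$. Write $G = N_1 \oplus \ldots \oplus N_n$ with summands of rank two, except that $N_n$ has rank three if $r$ is odd.

In each $N_i$ we choose three zero-sum free sequences with a common nonzero sum. In rank two we take \eqref{triple}, and in rank three we delete $s$ from the three atoms in \eqref{diag}. If one member of such a triple contains $x^2$ and another one contains $(-x)^2$, then we may replace these by $-x$ and $x$. We call this a reduction. It keeps the members zero-sum free, keeps their sums, and removes one pair from their product. The triple of rank two admits reductions at $x_0,x_1,x_2$, and the triple of rank three at $b_1,b_2$.

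Perform $3r+1-\nu$ reductions in $N_1$. Let $Z_i$ be the product of the resulting triple in $N_i$, and let $t_i$ be the number of its remaining reductions. By Lemma \ref{chain}, $\LL(Z_i)$ contains an interval $[l_i,n_i]$, where $n_i$ is the number of pairs in $Z_i$. Up to isomorphism, the cases are as follows.
\[
\begin{array}{c|cccc}
Z_i & P_5 \cdot \text{one pair} & P_5 & P_4 & P_7 \cdot \text{two pairs} \\ \hline
t_i & 3 & 2 & 1 & 2 \\
{[l_i,n_i]} & [3,6] & [2,5] & [2,4] & [4,9]
\end{array}
\]
Thus $\sum_i n_i = \nu-1$ and $\sum_i(l_i-t_i) \le 3$.

Let $-g$ be the total of the $n$ common sums, and let $E = g^3Z_1 \cdot \ldots \cdot Z_n$. The product of $g$ with one member of each triple is an atom. The remaining reductions therefore give $[3,3+\sum_i t_i] \subset \LL(E)$, while splitting off $g^3$ gives $[1+\sum_i l_i,\nu] \subset \LL(E)$. These two intervals cover $[3,\nu]$. Since $|E| = 2\nu+1>2d$, the claim follows from \eqref{bounds}.

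\smallskip
Now let $2 \le m \le M$ with $2M \le dm$. If $M-m \le d-2$, we use $0^m$ or $0^{m-2}P_{M-m+2}$. Otherwise we write $M-m = k(d-2)+u$ with $k \in \N_0$ and $u \in [r,3r-2]$. Let $m_0=2$ if $u \le d-2$, and $m_0=3$ otherwise. By Lemma \ref{chain} and Claim \ref{c4}, there is $E$ with $\LL(E) = [m_0,m_0+u]$.

Here $0 \nmid E$, since a product of $0$ and two atoms has no length beyond $d+1$. Hence $|E| \ge 2(m_0+u)>(m_0-1)d$. Now \eqref{bounds} and \eqref{maxpair} give
\[
\LL(EP_d^k) = [m_0+2k,\, m_0+u+kd] ,
\]
an interval of width $M-m$. Finally, $m \ge 2k+2u/(d-2)>2k+m_0-1$. So it remains to multiply by $0^{m-m_0-2k}$.
\end{proof}

\begin{proof}[Proof of Part 2]
The inequality follows from Lemma \ref{upper}. Let $r$ be large, and fix the width $u=M-m \ge 3$. Let $m'$ be the least integer with $3(m'+u) \le dm'+\beta_r$. Then \eqref{capbound} says that $m \ge m'$, and $3(m'+u)-dm' \in [\beta_r-d,\beta_r]$.

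For all but finitely many $u$ we have $m' \ge 3^{r+2}$. Then Proposition \ref{large} realizes the set with minimum $m'$, and multiplication by zeros realizes all $m \ge m'$. For each of the remaining $u$, Theorem A shows that the set lies in $\mathcal L(C_3^3) \subset \mathcal L(G)$ for all but finitely many $m$.
\end{proof}

\begin{proof}[Proof of Part 3]
Let $(e_1, \ldots, e_r)$ be a basis of $G$, let $N=\la e_2, \ldots, e_r\ra$, and let $X=e_2^2 \cdot \ldots \cdot e_r^2$. With $e=e_4+\ldots+e_r$, we set
\[
a=e_1+e_2+e_3+e, \qquad x=-e_1-e_2+e, \qquad y=-e_1-e_3+e .
\]
By Lemma \ref{atoms}.2, $A=ae_1^2X$ and $A'=(-a)xyX$ are atoms of length $d$. Let $\mu = \vv_{e_2}+\vv_{e_3}+\vv_{e_4}$, so that $\mu(A)=\mu(A')=6$.

\begin{claim} \label{c5}
Every atom $W \notin \{A,A'\}$ over $\supp(AA')$ satisfies $\mu(W) \le 3$.
\end{claim}

The sum of the coordinates at $e_2,e_3,e_4$ vanishes on all other elements of the support. Hence $3 \mid \mu(W)$, and $\mu(W)>3$ forces $e_2^2e_3^2e_4^2 \mid W$. Suppose that this holds. Comparing the coordinates at $e_4$ and $e_i$ for $i \ge 5$ gives $W=XZ$ with $Z$ over $\{\pm a,x,y,e_1\}$.

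Every element of $N$ is the sum of a subsequence of $X$. So the image of $Z$ in $G/N \cong C_3$ is an atom, and $|Z| \le 3$. The coordinates at $e_2$ and $e_3$ give
\[
\vv_x(Z) \equiv \vv_y(Z) \equiv \vv_a(Z)-\vv_{-a}(Z)-1 \pmod 3 .
\]
All multiplicities are at most two, so $\vv_x(Z)=\vv_y(Z) \in \{0,1\}$. The two cases yield $Z=ae_1^2$ and $Z=(-a)xy$, which proves the claim.

\smallskip
Let $B=(AA')^{3n}$. Consider a factorization which contains $A$ exactly $3n-i$ times and $A'$ exactly $3n-j$ times. Counting $a$ and $-a$ shows that $i,j \ge 0$. The other atoms have the product $A^iA'^j$, so $i+j \ne 1$. By Claim \ref{c5}, there are at least $2(i+j)$ of them. Hence the length equals $6n$ or is at least $6n+2$.

Finally, $B$ is a product of $3n=p(B)$ pairs and of cubes. By \eqref{bounds},
\[
3\max \LL(B) = 6nd+3n = d\min \LL(B)+3n . \qedhere
\]
\end{proof}

\end{document}
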